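\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\AD}{\mathcal{AD}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\title[Sixth moment of zeta and averaged divisor sums]{The sixth moment of the Riemann zeta function and averages of ternary additive divisor sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ng deduced an asymptotic formula for the sixth moment of the Riemann zeta function from a conjecture on ternary additive divisor sums. We prove his theorem with a weaker hypothesis and a smaller error term. In particular, square-root cancellation in the relevant sums of $d_3(n)d_3(n+r)$ gives the error term $O(T^{3/4+\varepsilon})$ predicted by Ivi\'c. For every $\kappa\in[\frac12,1)$ we then find a condition on averaged divisor sums that is necessary and sufficient for the smoothed, shifted sixth moment to have error term $O(T^{\kappa+\varepsilon})$. The condition contains a secondary term governed by the zeros of $\zeta(s)$. If that term is omitted, the condition implies the Riemann hypothesis when $\kappa=\frac58$, and it is false when $\kappa<\frac58$.
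\end{abstract}

\maketitle

\section{Introduction}

For $k>0$ write
\[
 I_k(T)=\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt .
\]
Our subject is the case $k=3$. Asymptotic formulae are known for $k=1$, by Hardy and Littlewood \cite{HL}, and for $k=2$, by Ingham \cite{In}. Conrey and Ghosh \cite{CGh} conjectured the leading term of $I_3(T)$. Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicted the whole main term $T\mathcal P_9(\log T)$, where $\mathcal P_9$ is a polynomial of degree $9$, together with an error $O(T^{1/2+\e})$. Earlier, Ivi\'c \cite[p.~171]{Iv1} had conjectured the error $O(T^{3/4+\e})$. Unconditionally, de Faveri and Pandey \cite{FP} have shown that $I_3(T)\ll T^{5/4-1/60+\e}$, and Wang \cite{Wang} has given a lower bound within one percent of the conjectured size.

Ivi\'c \cite{Iv2} and Conrey and Gonek \cite{CG} related $I_3(T)$ to the sums $\sum_n d_3(n)d_3(n+r)$. Walsh \cite{Wa} recently obtained the leading term of these sums for fixed $r$, but the moment problem calls for a power saving. Ng \cite{Ng} proved that a strong enough power saving implies the conjecture of \cite{CFKRS}, with a weaker error term. We sharpen his theorem, and then determine exactly which information on divisor sums is needed for a given error term.

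Let $\I=\{a_1,a_2,a_3\}$ and $\J=\{b_1,b_2,b_3\}$ consist of small complex numbers, called shifts. Put $\zeta_\I(s)=\prod_k\zeta(s+a_k)=\sum_n\sigma_\I(n)n^{-s}$ and
\[
 L(w,t)=\zeta_\I\big(\tfrac{1+w}2+it\big)\,\zeta_\J\big(\tfrac{1+w}2-it\big).
\]
Let $\mathcal Z(\I,\J)$ be the meromorphic continuation of $\sum_n\sigma_\I(n)\sigma_\J(n)/n$. For $0\le j\le3$ the sum of the $j$-swap terms is
\[
 Q_j(0,t)=\sum_{\substack{\mathcal U\subset\I,\ \mathcal V\subset\J\\|\mathcal U|=|\mathcal V|=j}}
 \mathcal Z\big((\I\setminus\mathcal U)\cup(-\mathcal V),(\J\setminus\mathcal V)\cup(-\mathcal U)\big)\Big(\frac{|t|}{2\pi}\Big)^{-\gamma},
\]
where $\gamma$ is the sum of the elements of $\mathcal U$ and $\mathcal V$. We obtain $Q_j(w,t)$ by adding $w/2$ to all six shifts. Set
\[
 Q=Q_0+Q_1+Q_2+Q_3,\qquad R=L-Q,\qquad E(\omega;\tau)=\int_\R\omega(t)R(i\tau,t)\,dt .
\]
Thus $E(\omega;0)$ is the error in the conjecture of \cite{CFKRS} for the shifted sixth moment. As in \cite{Ng}, we take $\omega$ smooth and supported in $[c_1T,c_2T]$, with
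\begin{equation}\label{omega}
 \omega^{(j)}(t)\ll_jT_0^{-j}\quad(j\ge0),\qquad T^{3/4+\e_0}\le T_0\le T,
\end{equation}
where $c_1,c_2,\e_0$ are positive constants.

We turn to the divisor sums. Define $\xi_1=\zeta(1-a_1+a_2)\zeta(1-a_1+a_3)$ and
\begin{equation}\label{Gdef}
 \sum_{q\ge1}\frac{G_1(q)}{q^s}=\frac{\zeta(s+a_2)\zeta(s+a_3)}{\zeta(s+1-a_1+a_2+a_3)} .
\end{equation}
Define $\xi_i,G_i$ by permuting the indices, and define $\xi_j',G_j'$ in the same way from $\J$. By \cite[Lemma A.3]{Ng}, $G_i(q)$ is the function denoted there by $G_\I(1-a_i,q)$. With $c_q(r)$ the Ramanujan sum, put
\[
 \mathfrak S_{ij}(r)=\xi_i\xi_j'\sum_{q\ge1}\frac{c_q(r)G_i(q)G_j'(q)}{q^{2-a_i-b_j}} .
\]
For $r\ne0$ the error in the additive divisor problem is
\[
 \Delta(g;r)=\sum_n\sigma_\I(n+r)\sigma_\J(n)g(n)-\sum_{i,j=1}^3\mathfrak S_{ij}(r)\int g(y)(y+r)^{-a_i}y^{-b_j}\,dy .
\]
Both $\Delta(g;r)$ and $Q$ extend holomorphically to coincident shifts; see \S\ref{conv}.

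Ng's hypothesis $\AD(\vartheta,C)$, from \cite[Conjecture 2]{Ng}, amounts to the bound
\begin{equation}\label{AD}
 \Delta(g;r)\ll P^CX^{\vartheta+\e}\qquad(1\le|r|\le X^{1/2-\e})
\end{equation}
for all shifts of size $O(1/\log X)$, all $P\ge1$, and all $g$ supported in $y\asymp X$ with $y^jg^{(j)}(y)\ll_jP^j$. For $\frac12\le\vartheta<\frac23$ he deduced \cite[Theorem 1.1 and Corollary 1.2]{Ng} that
\begin{equation}\label{Ngthm}
 E(\omega;0)\ll T^{\frac{3\vartheta}2+\e}\Big(\frac T{T_0}\Big)^{1+C},\qquad
 I_3(T)=T\mathcal P_9(\log T)+O\Big(T^{1-\frac{1-3\vartheta/2}{2+C}+\e}\Big).
\end{equation}
We need only a special case of his hypothesis.

\begin{defn}
The hypothesis $\AD^\flat(\vartheta,C)$ asserts \eqref{AD} only for
\[
 g(y)=W(y/X)(1+r/y)^{-it},\qquad t\in\R,\qquad P=1+|tr|/X\le X^{1/3},
\]
uniformly for $W$ in any bounded subset of $C_c^\infty(0,\infty)$.
\end{defn}

\begin{thm}\label{thm1}
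Let $\vartheta\ge\frac12$ and $C\ge0$, and assume $\AD^\flat(\vartheta,C)$. If $\omega$ satisfies \eqref{omega} and the shifts are $O(1/\log T)$, then
\[
 E(\omega;0)\ll T^{\frac{3\vartheta}2+\e}\Big(\frac T{T_0}\Big)^{C}\big(1+\|\omega'\|_1\big).
\]
If all the shifts are zero, the hypothesis is needed only for $\sigma_\I=\sigma_\J=d_3$.
\end{thm}

\begin{cor}\label{cor1}
If $\AD^\flat(\vartheta,C)$ holds for $d_3$, where $\frac12\le\vartheta<\frac23$ and $C\ge0$, then
\[
 I_3(T)=T\mathcal P_9(\log T)+O\Big(T^{1-\frac{1-3\vartheta/2}{1+C}+\e}\Big).
\]
\end{cor}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Since $\|\omega'\|_1\ll T/T_0$, Theorem \ref{thm1} contains Ng's theorem. For a smoothed indicator function it saves a factor $T/T_0$. When $\vartheta=\frac12$ the exponents for $I_3(T)$ compare as follows.
\[
\begin{array}{l|ccc}
 & C=1 & C=1/2 & C=0\\ \hline
 \text{formula \eqref{Ngthm}} & 11/12 & 9/10 & 7/8\\
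 \text{Corollary \ref{cor1}} & 7/8 & 5/6 & 3/4
\end{array}
\]
\item The case $C=1$ follows by partial summation from the unsmoothed conjecture of Conrey and Gonek \cite{CG} for $d_3$. The case $C=0$ is square-root cancellation, and it gives the upper bound conjectured by Ivi\'c.
\item The unrestricted hypothesis forces $\vartheta+C\ge1$, as one sees from $g(y)=W(y/X)\sin^2\pi y$. This obstruction does not apply to $\AD^\flat(\vartheta,C)$.
\end{enumerate}

One cannot go below $T^{3/4}$ by assuming a smaller value of $\vartheta$.

\begin{thm}\label{thm2}
If $\vartheta<\frac12$, then $\AD^\flat(\vartheta,C)$ is false for $d_3$, whatever the value of $C$.
\end{thm}

To reach $T^{1/2+\e}$ we must therefore allow cancellation between different values of $r$. For a function $f(m,n)$ define
\[
 \Delta(f)=\sum_{r\ne0}\Delta\big(f(\cdot+r,\cdot);r\big),\qquad
 \hat f(w,t)=\frac1{2\pi}\iint f(m,n)(mn)^{\frac{w-1}2}\Big(\frac mn\Big)^{it}dm\,dn,
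\]
and the secondary term
\begin{equation}\label{Sdef}
 \cS(f)=\frac1{2\pi i}\int_{(1/4)}\int_\R Q_2(w,t)\hat f(w,t)\,dt\,dw .
\end{equation}

\begin{defn}
Let $\frac12\le\kappa<1$. Each of the following statements begins with the words ``for all $A,\e>0$ there is an $\eta\in(0,\frac1{10})$ such that''. The implied constants may depend in any way on $A$, $\e$, $\omega_0$ and $F$.
\begin{itemize}
\item[$\cM(\kappa)$:] for each $\omega_0\in C_c^\infty(0,\infty)$ we have
\[
 E(\omega_0(\cdot/T);\tau)\ll T^{\kappa+\e}\qquad(T\to\infty),
\]
uniformly for $|\tau|\le T^\eta$ and for shifts of modulus at most $A/\log T$.
\item[$\cD(\kappa)$:] for each $F\in C_c^\infty((0,\infty)\times(\R\setminus\{0\}))$ the function $f(m,n)=F(\frac nX,\frac{m-n}H)$ satisfies
\[
 \Delta(f)=\cS(f)+O(X^{\kappa+\e}H^{1-\kappa})\qquad(X\to\infty),
\]
uniformly for $1\le H\le X^{1/3+\eta}$ and for shifts of modulus at most $A/\log X$.
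\item[$\cD_0(\kappa)$:] the same holds with $\cS(f)$ omitted.
\end{itemize}
\end{defn}

\begin{thm}\label{thm3}
Let $\frac12\le\kappa<1$.
\begin{itemize}
\item[(i)] $\cM(\kappa)$ holds if and only if $\cD(\kappa)$ holds.
\item[(ii)] $\cD_0(\kappa)$ holds if and only if $\cM(\kappa)$ holds and $\zeta(s)\ne0$ for $\Re s>4\kappa-2$.
\end{itemize}
In particular, $\cD_0(\frac58)$ implies the Riemann hypothesis, and $\cD_0(\kappa)$ is false for $\kappa<\frac58$.
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item $\cM(\frac12)$ is the smoothed conjecture of \cite{CFKRS} with its predicted error term and a little uniformity in $\tau$. The sum in $\Delta(f)$ has about $XH$ terms. So that conjecture is equivalent to square-root cancellation in $\Delta(f)-\cS(f)$.
\item $\AD^\flat(\vartheta,C)$ implies $\cD_0(3\vartheta/2)$. The latter involves only fixed weights and no absolute values, and for small $H$ it asks for a smaller saving.
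\item For $\kappa\ge\frac34$ the three statements are equivalent. Hence $\cM(\kappa)$ can hold for some $\kappa<1$ only if the mean of the errors over $r\asymp X^{1/3}$ is $O(X^\vartheta)$ for some $\vartheta<\frac23$. In this sense Ng's threshold $\frac23$ is necessary. We do not prove any of the three statements, and the asymptotic formula for $I_3(T)$ remains conditional.
\item Taking $H=1$ and using \eqref{Ssize} below, we see that $\cM(\kappa)$ implies $\Delta(W(\cdot/X);r)\ll_{W,r}X^{\kappa+\e}$. Thus the moment conjecture implies the smoothed additive divisor conjecture for each fixed $r$.
\end{enumerate}

Conrey and Keating \cite{CK3} discovered that the main terms of additive divisor sums correspond to the one-swap terms. Rigorous versions are in \cite{Ng} and, under an averaged hypothesis, in the work of Hamieh and Ng \cite{HN}. Conrey and Keating \cite{CK4} also explained the two-swap terms heuristically. Ng, Shen and Wong \cite{NSW} worked with an unshifted hypothesis for the eighth moment. In the converse direction, Bettin and Conrey \cite{BC} deduced mean values of long Dirichlet polynomials from the moment conjectures. Oscillations caused by zeros of $\zeta(s)$ are familiar in averages of the prime pair singular series \cite{GS}, and we detect them by the classical Mellin transform method. Our main new tool is an unconditional identity, Proposition \ref{key}, which can be used in both directions.

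\begin{proof}[Proof of Corollary \ref{cor1}]
For zero shifts, $Q(0,t)$ is a polynomial of degree $9$ in $\log t$, and its integral over $[0,T]$ is $T\mathcal P_9(\log T)$; see \cite{CFKRS}. Choose a smooth majorant and a smooth minorant of the indicator function of $[T,2T]$, with transitions of length $T_0$ and $\|\omega'\|_1=2$. Theorem \ref{thm1} gives
\[
 I_3(2T)-I_3(T)-\int_T^{2T}Q(0,t)\,dt\ll T_0(\log T)^9+T^{\frac{3\vartheta}2+\e}(T/T_0)^C .
\]
Take $T_0=T^{(3\vartheta/2+C)/(1+C)+\e}$, which satisfies \eqref{omega} for small $\e$, and sum over dyadic intervals.
\end{proof}

\subsection{Conventions and notation}\label{conv}
We write $\zeta(s)=\chi(s)\zeta(1-s)$ and $t_1=|t|/2\pi$. The supremum of the real parts of the zeros of $\zeta$ is $\Theta\in[\frac12,1]$, and $\Sigma$ is the sum of the six shifts. A star on $L,Q,R,\Delta$ or $\cS$ means that $(\I,\J)$ is replaced by $(-\J,-\I)$. A tilde denotes the Mellin transform in the first variable, so that $\tilde W(w)=\int_0^\infty W(x)x^{w-1}dx$. The constant $B$ may be taken arbitrarily large.

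The parameter $c\in(0,\frac1{10}]$ is fixed and as small as we please. Implied constants may depend on it, except for those appearing in exponents. Unless stated otherwise, the shifts have modulus at most $c/100$.

We use two standard devices. First, a symmetric function with at most simple poles along the diagonals has no poles there, since its product with the Vandermonde determinant is holomorphic and alternating. Applied to the $a_k$ and to the $b_k$, this shows that $\Delta(g;r)$ is holomorphic in the shifts. Second, to bound a holomorphic function of the shifts, we may replace $a_k,b_k$ by $a_k+ks,b_k+ks$ and apply the maximum principle on a suitable circle $|s|=s_0\le c/100$. We may therefore assume that the shifts are \emph{separated}: their moduli are at most $c/25$, and $|a_k-a_l|,|b_k-b_l|\gg c$ for $k\ne l$. For a given $w$ we can also arrange that $|w+a_k+b_l|\gg c$ for all $k,l$.

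\section{The swap terms and the approximate functional equation}

Put $\alpha_k=p^{-1/2-a_k}$ and $\beta_k=p^{-1/2-b_k}$. Let $h_n$ be the complete symmetric polynomials, and let $e_n,e_n'$ be the elementary symmetric polynomials in $\alpha,\beta$ respectively. By \cite[(2.6.7)]{CFKRS} or \cite[Lemma 2.3]{Ng},
\begin{equation}\label{Zprod}
 \mathcal Z(\I,\J)=\prod_{k,l=1}^3\zeta(1+a_k+b_l)\prod_p\Pi(\alpha,\beta),
\end{equation}
where
\begin{equation}\label{Pi}
\begin{split}
 \Pi(\alpha,\beta)&=\prod_{k,l}(1-\alpha_k\beta_l)\sum_{n\ge0}h_n(\alpha)h_n(\beta)\\
 &=1-e_2e_2'+e_1e_2e_3'+e_3e_1'e_2'-2e_3e_3'-e_1e_3e_1'e_3'+(e_3e_3')^2 .
\end{split}
\end{equation}

\begin{lem}\label{lemQ}
Each $Q_j$ is holomorphic in $w$ and the shifts for $c\le\Re w\le\frac13$. Their sum $Q$ is holomorphic for $|\Re w|\le\frac13$, and there
\[
 Q(w,t)=t_1^{-\Sigma-3w}Q^*(-w,t),\qquad Q(w,t)\ll(1+|w|)^{O(1)}\max(t_1,t_1^{-1})^{3|\Re w|+c}.
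\]
\end{lem}

\begin{proof}
Every nonconstant monomial of $\Pi$ has degree at least $4$. So all the Euler products that occur converge absolutely and uniformly for $|\Re w|\le\frac13$. Each $Q_j$ is symmetric in the $a_k$ and in the $b_k$. Moreover $t_1^{(\Sigma+3w)/2}Q$ is symmetric in the six numbers $a_k+w/2$, $-b_k-w/2$. These symmetries give the functional equation and remove the poles, as in \cite[Lemma 2.5.1]{CFKRS}. For separated shifts the bound holds term by term.
\end{proof}

The next two lemmas describe the one-swap and two-swap terms. In both, the shifts have modulus at most $c/25$ and are distinct within each triple. The proofs are in Appendix \ref{app}. The first lemma is a form of an identity in \cite{CK3} and \cite[Propositions 6.1 and 6.2]{Ng}.

\begin{lem}\label{lem1swap}
Let $z=w+a_i+b_j$. For $\Re w=3$,
\[
 \sum_{r\ge1}\mathfrak S_{ij}(r)r^{-z}=\xi_i\xi_j'\,\zeta(z)\,\mathcal C_{ij}(w).
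\]
Here $\mathcal C_{ij}$ is holomorphic and bounded for $c\le\Re w\le3$, and it equals $1$ when $z=1$. For $c\le\Re w\le\frac13$, the term of $Q_1(w,t)$ in which $a_i$ and $b_j$ are swapped equals $\xi_i\xi_j'\zeta(1-z)\mathcal C_{ij}(w)t_1^{-z}$.
\end{lem}

\begin{lem}\label{lem2swap}
Let $\gamma_{ij}=\Sigma-a_i-b_j$, and write $Q_2(w,t)=\sum_{i,j}Z_{ij}(w)t_1^{-2w-\gamma_{ij}}$. With $z=2w+\gamma_{11}$,
\begin{equation}\label{Z11}
\begin{split}
 Z_{11}(w)=\frac{\mathcal B(w)\,\zeta(1+w+a_1+b_1)}{\zeta(2-z)}&\prod_{k=2}^3\zeta(1+a_1-a_k)\zeta(1+b_1-b_k)\\
 \times&\prod_{k,l=2}^3\zeta(1-w-a_k-b_l),
\end{split}
\end{equation}
and similarly for the other $Z_{ij}$. Here $\mathcal B(w)=\prod_p(1-p^{z-2})^{-1}\Pi_p$ converges absolutely and uniformly for $c\le\Re w\le1-c$. Each $\Pi_p$ is an entire function of $w$ and the shifts, and it tends to $1-p^{z-2}$ as $a_1,b_1\to+\infty$. For zero shifts, $\mathcal B(w)\ne0$ in this strip.
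\end{lem}

We also need the functional equation of $R$.

\begin{lem}\label{lemFE}
For $|\Re w|\le c$,
\[
 \int_{t\asymp T}\big|R(w,t)-t_1^{-\Sigma-3w}R^*(-w,t)\big|\,dt\ll(1+|w|)^{O(1)}T^{1/2+O(c)} .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lemQ} we may replace $R$ by $L$. If $|w|>T^{1/3}$, the claim follows from the polynomial growth of $\zeta$. Otherwise the functional equation of $\zeta$ and Stirling's formula give
\[
 L(w,t)=t_1^{-\Sigma-3w}L^*(-w,t)\big(1+O((1+|w|^2)/T)\big).
\]
The fourth moment and the convexity bound give $\int_{t\asymp T}|\zeta(\sigma+it)|^6dt\ll T^{3/2+O(c)}$ for $|\sigma-\frac12|\le c$. H\"older's inequality completes the proof.
\end{proof}

Fix a smooth function $V$ on $(0,\infty)$ with $V(y)+V(1/y)=1$ and $V(y)=0$ for $y\ge2$. Then $s\tilde V(s)$ is even and entire, equals $1$ at $s=0$, and decays rapidly in vertical strips. For $t>0$ the residue theorem gives
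\begin{equation}\label{afe}
 R(i\tau,t)=\frac1{2\pi i}\int_{(c)}\tilde V(s)\Big(t_1^{3s/2}R(i\tau+s,t)+t_1^{-3s/2}R(i\tau-s,t)\Big)ds .
\end{equation}

\section{A formula for the error in the sixth moment}

A \emph{test function of length $X$} is a smooth function $\Phi(x,u)$ on $(0,\infty)\times\R$ that vanishes unless $x\le X$ and $|u|\le1$, and for which every $(x\partial_x)^j\partial_u^k\Phi$ is bounded. We identify $\Phi$ with
\[
 f(m,n)=x^{-1}\Phi(x,u),\qquad x=\sqrt{mn},\quad u=\log(m/n),
\]
and write $\Delta(\Phi),\cS(\Phi)$ for $\Delta(f),\cS(f)$. Since $dm\,dn=x\,dx\,du$, we have
\[
 \hat f(w,t)=\frac1{2\pi}\int_\R\tilde\Phi(w,u)e^{itu}\,du .
\]
For $K\in\{L,R,Q_0,\dots,Q_3\}$ put
\[
 \langle K,\Phi\rangle=\frac1{2\pi i}\int_{(c)}\int_\R K(w,t)\hat f(w,t)\,dt\,dw .
\]
The line may be moved to $\Re w=\frac14$, so $\cS(\Phi)=\langle Q_2,\Phi\rangle$. Let $N$ be a large absolute constant, and set
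\[
 \Phi^\sharp(u)=\max_{j\le N}\sup_x|(x\partial_x)^j\Phi(x,u)| .
\]
Integration by parts gives
\begin{equation}\label{mellinbd}
 \tilde\Phi(w,u)\ll X^{\Re w}(1+|w|)^{-N}\Phi^\sharp(u)\qquad(c\le\Re w\le3).
\end{equation}

\begin{prop}\label{key}
Let $\Phi$ be a test function of length $X$. If $X\ge1$, then
\begin{equation}\label{keyeq}
 \langle R,\Phi\rangle=\Delta(\Phi)-\cS(\Phi)+O\Big(X^{1/3}\int_\R\Phi^\sharp(u)|u|^{-4c}du\Big).
\end{equation}
For all $X>0$ and $c\le\sigma\le1-\frac\Theta2-c$,
\begin{equation}\label{Sbd}
 \cS(\Phi)\ll X^\sigma\int_\R\Phi^\sharp(u)|u|^{2\sigma-1-c}du .
\end{equation}
\end{prop}

\begin{proof}
We may assume that the shifts are separated. Write $\mathcal E=X^c\int\Phi^\sharp(u)\,du$. The Fourier transform of $|u|^{z-1}$ is $2\Gamma(z)\cos(\pi z/2)|t|^{-z}=t_1^{-z}/\chi(z)$. Hence
\begin{equation}\label{tate}
 \int_\R t_1^{-z}\hat f(w,t)\,dt=\chi(z)\int_\R\tilde\Phi(w,u)|u|^{z-1}du\qquad(0<\Re z<1).
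\end{equation}

\emph{The complete sum.} The double Mellin transform of $f$ is
\[
 M(s_1,s_2)=\int_\R\tilde\Phi(s_1+s_2-1,u)\,e^{(s_1-s_2)u/2}\,du .
\]
It is holomorphic for $\Re(s_1+s_2)>1$ and decays rapidly in both imaginary directions. We have
\[
 \sum_{m,n}\sigma_\I(m)\sigma_\J(n)f(m,n)=\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}M(s_1,s_2)\zeta_\I(s_1)\zeta_\J(s_2)\,ds_1\,ds_2 .
\]
Move both lines to real part $(1+c)/2$. The new double integral is $\langle L,\Phi\rangle$, by the substitution $s_1,s_2=\frac{1+w}2\pm it$. The double residues add up to
\[
 \mathcal R=\sum_{i,j}\xi_i\xi_j'M(1-a_i,1-b_j).
\]
There remain the terms $\frac{\xi_i}{2\pi i}\int M(1-a_i,s_2)\zeta_\J(s_2)\,ds_2$, and the analogous terms with the variables exchanged. We move their lines left to $\Re(s_2-a_i)=c$, crossing no pole. By \eqref{mellinbd} they are $O(\mathcal E)$. Thus
\begin{equation}\label{complete}
 \sum_{m,n}\sigma_\I(m)\sigma_\J(n)f(m,n)=\langle L,\Phi\rangle+\mathcal R+O(\mathcal E).
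\end{equation}

\emph{The diagonal terms.} We have $Q_0(w,t)=\sum_n\sigma_\I(n)\sigma_\J(n)n^{-1-w}$ and $\int\hat f(w,t)\,dt=\tilde\Phi(w,0)$. So the terms $m=n$ contribute exactly $\langle Q_0,\Phi\rangle$ to the left side of \eqref{complete}.

\emph{The off-diagonal main terms.} Put $\ell(u)=|2\sinh(u/2)|$. On the line $m-n=r$, the variable $u$ has the sign of $r$, and $x=|r|/\ell(u)$ and $|dn|=x\,|du|/\ell(u)$. Since $\mathfrak S_{ij}$ is even, the main terms subtracted in $\Delta(\Phi)$ total
\[
 \sum_{i,j}\sum_{r\ge1}\mathfrak S_{ij}(r)\int_\R\Phi\Big(\frac r{\ell(u)},u\Big)\Big(\frac r{\ell(u)}\Big)^{-a_i-b_j}e^{(b_j-a_i)u/2}\frac{du}{\ell(u)} .
\]
By Mellin inversion and Lemma \ref{lem1swap}, with $z=w+a_i+b_j$, this equals
\[
 \sum_{i,j}\frac{\xi_i\xi_j'}{2\pi i}\int_{(3)}\zeta(z)\mathcal C_{ij}(w)\int_\R\tilde\Phi(w,u)\ell(u)^{z-1}e^{(b_j-a_i)u/2}\,du\,dw .
\]
Move the line to $\Re w=c$. The only poles are at $z=1$, where $\mathcal C_{ij}=1$, and the residues add up to $\mathcal R$. On the new line,
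\[
 \ell(u)^{z-1}e^{(b_j-a_i)u/2}=|u|^{z-1}+O(1+|w|)\qquad(0<|u|\le1).
\]
The error contributes $O(\mathcal E)$. By \eqref{tate}, the relation $\zeta(z)=\chi(z)\zeta(1-z)$ and Lemma \ref{lem1swap}, the term $|u|^{z-1}$ contributes $\langle Q_1,\Phi\rangle$. On subtracting the diagonal terms and these main terms from \eqref{complete}, we obtain
\begin{equation}\label{almost}
 \Delta(\Phi)=\langle L-Q_0-Q_1,\Phi\rangle+O(\mathcal E)=\langle R,\Phi\rangle+\cS(\Phi)+\langle Q_3,\Phi\rangle+O(\mathcal E).
\end{equation}

\emph{The two-swap and three-swap terms.} By \eqref{tate}, with $z=2w+\gamma_{ij}$,
\begin{equation}\label{Su}
 \cS(\Phi)=\sum_{i,j}\frac1{2\pi i}\int_{(c)}Z_{ij}(w)\chi(z)\int_\R\tilde\Phi(w,u)|u|^{z-1}du\,dw .
\end{equation}
The only pole of $\chi(z)$ in $0<\Re z<2$ is at $z=1$. It is cancelled by the zero of $1/\zeta(2-z)$ in \eqref{Z11}. Also, $1/\zeta(s)$ is holomorphic and $O(1+|s|)$ for $\Re s\ge\Theta+c$, by the proof of \cite[Theorem 14.2]{Ti}. We may therefore move the line to $\Re w=\sigma$, and \eqref{mellinbd} gives \eqref{Sbd}.

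The same argument applies to $\langle Q_3,\Phi\rangle$, with $z=3w+\Sigma$ and the line $\Re w=\frac13-c$. It shows that $\langle Q_3,\Phi\rangle$ is bounded by the error term in \eqref{keyeq}. So \eqref{keyeq} follows from \eqref{almost}.
\end{proof}

Next we pass to functions supported in $t\asymp T$. Let $T_0$ be as in \eqref{omega}, and let $1\le X\le T^2$. A \emph{weight of length $X$} is a smooth function $\Psi(x,t)$, supported in $x\le X$ and $t\asymp T$, with $(x\partial_x)^j\partial_t^k\Psi\ll_{j,k}T^jT_0^{-k}$. Put
\[
 [K,\Psi]=\frac1{2\pi i}\int_{(c)}\int_\R K(w,t)\tilde\Psi(w,t)\,dt\,dw .
\]
Fix a small $\nu>0$ and a smooth function $\psi$ that is supported in $[-1,1]$ and equals $1$ near $0$. The test function \emph{attached} to $\Psi$ is
\begin{equation}\label{attached}
 \Phi(x,u)=\psi(u/U)\int_\R\Psi(x,t)e^{-itu}dt,\qquad U=T^\nu/T_0 .
\end{equation}
For $|u|\gg U$, integration by parts shows that the integral in \eqref{attached} and its images under $(x\partial_x)^j\partial_u^k$ are $O(T^{-B}(1+|u|)^{-B})$. It follows that
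\[
 \hat f(w,t)-\tilde\Psi(w,t)\ll\big(T(1+|w|)(1+|t|)\big)^{-B}\qquad(\Re w=c),
\]
and hence $[K,\Psi]=\langle K,\Phi\rangle+O(1)$. If $\Phi^\sharp(u)\ll\Lambda\min(T,|u|^{-1})$ for some $\Lambda\ge1$, then \eqref{keyeq} gives
\begin{equation}\label{weighteq}
 [R,\Psi]=\Delta(\Phi)-\cS(\Phi)+O(\Lambda X^{1/3}T^{4c}).
\end{equation}

\begin{prop}\label{formula}
Let $\omega$ satisfy \eqref{omega}, let $|\tau|\le T/T_0$, and let the shifts be $O(1/\log T)$. Let $\Phi_1,\Phi_2$ be attached to
\[
 \Psi_1(x,t)=\omega(t)x^{-i\tau}V(xt_1^{-3/2}),\qquad
 \Psi_2(x,t)=\omega(t)t_1^{-\Sigma-3i\tau}x^{i\tau}V(xt_1^{-3/2}).
\]
Then
\begin{align*}
 E(\omega;\tau)={}&\Delta(\Phi_1)-\cS(\Phi_1)+\Delta^*(\Phi_2)-\cS^*(\Phi_2)\\
 &+O\big((1+\|\omega'\|_1)(1+|\tau|)^{O(1)}T^{1/2+O(c)}\big).
\end{align*}
\end{prop}

\begin{proof}
Integrate \eqref{afe} against $\omega$, and apply Lemma \ref{lemFE} to the second term. This gives
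\[
 E(\omega;\tau)=[R,\Psi_1]+[R^*,\Psi_2]+O\big((1+|\tau|)^{O(1)}T^{1/2+O(c)}\big).
\]
Both $\Psi_1$ and $\Psi_2$ are weights of length $O(T^{3/2})$. One integration by parts in \eqref{attached} shows that \eqref{weighteq} applies to them with $\Lambda=(1+\|\omega'\|_1)(1+|\tau|)^{N+1}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{lem}\label{lempoint}
Assume $\AD^\flat(\vartheta,C)$ with $\vartheta,C\ge0$, and let the shifts be $O(1/\log T)$. Let $\Phi$ be attached to a weight $\Psi$ of length $X$, and suppose that $(x\partial_x)^j\partial_t\Psi\ll_jh(t)$ for all $j\ge0$. Suppose also that $XU^2\le T^{-\e_1}$ and $U\le T^{-3/4-\e_1}$ for a fixed $\e_1>0$. Then
\[
 \Delta(\Phi)\ll\|h\|_1(TU)^CX^\vartheta T^\e .
\]
\end{lem}

\begin{proof}
Fix $r\ne0$, and let $x=\sqrt{y(y+r)}$ and $u=\log(1+r/y)$. Integration by parts in \eqref{attached} gives
\begin{equation}\label{parts}
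 f(y+r,y)=\frac1{ir}\int_\R\bigg\{\frac{2\sinh(u/2)}u\,\psi(u/U)\,\partial_t\Psi(x,t)\bigg\}\Big(1+\frac ry\Big)^{-it}dt .
\end{equation}
Insert a smooth dyadic partition of unity in $y$, and consider the piece $y\asymp Y$, where $Y\ll X$. There the expression in braces is $h(t)W(y/Y)$, and $W$ stays in a bounded subset of $C_c^\infty(0,\infty)$ as the parameters vary.

The piece vanishes unless $1\le|r|\ll YU$. In that case
\[
 Y\gg U^{-1}\ge T^{3/4},\qquad |r|\ll Y^{1/2}T^{-\e_1/2},\qquad 1+|tr|/Y\ll TU\le T^{1/4-\e_1}.
\]
So the hypothesis applies, and the piece contributes $O(|r|^{-1}\|h\|_1(TU)^CY^{\vartheta+\e})$. It remains to sum over $r$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{formula} with $\tau=0$ and $\nu<\e_0/2$, and put $\Lambda=1+\|\omega'\|_1$. We have $X\asymp T^{3/2}$ and $U\le T^{-3/4-\e_0/2}$. So Lemma \ref{lempoint} applies with $h(t)=|\omega'(t)|+|\omega(t)|/T$, and it gives
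\[
 \Delta(\Phi_1),\ \Delta^*(\Phi_2)\ll\Lambda\,T^{3\vartheta/2+C\nu+\e}(T/T_0)^C .
\]
By \eqref{Sbd} with $\sigma=\frac12-c$, we have $\cS(\Phi_1),\cS^*(\Phi_2)\ll\Lambda T^{3/4+3c}$. Since $\vartheta\ge\frac12$, the theorem follows on taking $c$ and $\nu$ small. The hypothesis was used only for the pairs $(\I,\J)$ and $(-\J,-\I)$, which proves the last assertion.
\end{proof}

\section{Averaged divisor sums. Proof of Theorem \ref{thm3}(i)}

\subsection{From divisor sums to the moment}

\begin{lem}\label{lemavg}
Assume $\cD(\kappa)$, and let $A,\e>0$. There is a $\lambda\in(\frac32,2)$ such that the following holds for all sufficiently small $\nu>0$. Let $\Phi$ be a test function of length $O(T^\lambda)$, supported in $|u|\le T^{2\nu-1}$, with
\[
 (x\partial_x)^j(u\partial_u)^k\Phi\ll_{j,k}T^{1+2\nu(j+k)} .
\]
Then $\Delta(\Phi)-\cS(\Phi)\ll T^{\kappa+\e}$ for shifts of modulus at most $A/\log T$. If we assume $\cD_0(\kappa)$ instead, the same statement holds for $\Delta(\Phi)$.
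\end{lem}

\begin{proof}
Take $\eta$ from $\cD(\kappa)$, applied with $2A$ and $\e/4$. Consider the Fr\'echet space of smooth functions $F(y,v)$ supported in $\frac14\le y\le4$, $\frac1{16}\le|v|\le5$. On it we have the continuous functionals
\[
 F\mapsto\frac{\Delta(f)-\cS(f)}{X^{\kappa+\e/4}H^{1-\kappa}},
\]
indexed by $X\ge X_0(A)$, by $1\le H\le X^{1/3+\eta}$, and by the shifts. By hypothesis this family is bounded at each $F$. The Banach--Steinhaus theorem therefore gives an $N_1$ with
\begin{equation}\label{BS1}
 \Delta(f)-\cS(f)\ll\|F\|_{C^{N_1}}X^{\kappa+\e/4}H^{1-\kappa}.
\end{equation}
Choose $\lambda>\frac32$ with $1-1/\lambda<\frac13+\frac\eta2$.

Let $\varphi$ be smooth and supported in $[\frac12,2]$, with $\sum_{k\in\mathbb Z}\varphi(x/2^k)=1$. Split $\Phi$ into the pieces $\Phi(x,u)\varphi(x/X)\varphi(|u|/Y)$, where $X\ll T^\lambda$ and $Y\ll T^{2\nu-1}$ are integral powers of $2$. Only finitely many pieces contribute to $\Delta$. By \eqref{Su} and dominated convergence, $\cS$ may also be computed piece by piece. On a given piece, $XY/4\le|m-n|\le5XY$.

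Suppose first that $XY\ge\frac14$, and put $H=\max(1,XY)$. Then $X\gg T^{1-2\nu}$. For small $\nu$ and large $T$ we also have $H\le X^{1/3+\eta}$, because $XY\ll X^{1-(1-2\nu)/\lambda}$. The piece has the form $F(\frac nX,\frac{m-n}H)$, with $F$ in the space above and $\|F\|_{C^{N_1}}\ll T^{1+2\nu N_1}/X$. By \eqref{BS1} it contributes
\[
 \ll T^{1+2\nu N_1}X^{\e/4}Y^{1-\kappa}\ll T^{\kappa+\e/2+2\nu(N_1+1)} .
\]
There are $O((\log T)^2)$ such pieces.

If $XY\le\frac18$, the piece contributes nothing to $\Delta$. By \eqref{Sbd} with $\sigma=\frac12-c$, it contributes $O(T^{1+2\nu N}X^{1/2-c}Y^{1-3c})$ to $\cS$. Summing over $X\le1/(8Y)$ and then over $Y$ gives $O(T^{1/2+O(\nu+c)})$.

This proves the first assertion when $\nu$ and $c$ are small. The proof of the second is the same, with $\cS$ omitted.
\end{proof}

Now assume $\cD(\kappa)$. Apply Proposition \ref{formula} with $\omega=\omega_0(\cdot/T)$, $T_0=T^{1-\nu}$ and $|\tau|\le T^\nu$. Then $U=T^{2\nu-1}$, and $\Phi_1,\Phi_2$ satisfy the hypotheses of Lemma \ref{lemavg}. Hence
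\[
 E(\omega;\tau)\ll T^{\kappa+\e}+T^{1/2+O(\nu+c)} .
\]
The choice of $\nu$ does not depend on $\omega_0$. This proves $\cM(\kappa)$.

\subsection{From the moment to divisor sums}
Assume $\cM(\kappa)$, and let $A,\e>0$ with $\e$ small. The Banach--Steinhaus theorem gives an $N_2$ such that, for $\omega_0$ supported in $[\frac12,2]$,
\begin{equation}\label{BS2}
 E(\omega_0(\cdot/T');\tau)\ll\|\omega_0\|_{C^{N_2}}(1+|\tau|)^{N_2}(T')^{\kappa+\e}.
\end{equation}
This holds for all $T'\ge2$, all real $\tau$, and all shifts of modulus at most $\min(10^{-3},2A/\log T')$. Indeed, bounded $T'$ are covered by compactness. Values $|\tau|>(T')^\eta$ are covered by the polynomial growth of $R$, once $N_2$ is large enough. The same bound holds on the negative $t$-axis, because $t\mapsto-t$ only exchanges $\I$ and $\J$.

Let $f(m,n)=F(\frac nX,\frac{m-n}H)$ with $1\le H\le X^{1/3+\e}$, and put $T=X/H$. The corresponding test function is $\Phi(x,u)=X\phi(x/X,Tu)$, where $\phi$ has support in a fixed compact set and bounded derivatives. Hence $\hat f(w,t)=HX^w\phi_w(t/T)$, where $\phi_w$ is entire in $w$ and
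\[
 \phi_w^{(k)}(v)\ll_k(1+|w|)^{-B}(1+|v|)^{-B}\qquad(0\le\Re w\le c).
\]
By Lemma \ref{lemQ} we may move the line in $\langle R,\Phi\rangle$ to $\Re w=0$. Split the $t$-integral smoothly into the range $|t|\le2$ and dyadic ranges $|t|\asymp T'$. Lemma \ref{lemQ} and the polynomial growth of $\zeta$ show that the ranges $|t|\le2$ and $T'>X^2$ contribute $O(H)$. By \eqref{BS2}, each other range contributes $O(H(T')^{\kappa+\e}(1+T'/T)^{-2})$. Thus $\langle R,\Phi\rangle\ll HT^{\kappa+\e}$.

The function $\Phi^\sharp$ is $O(X)$ and is supported in $|u|\ll1/T$. So the error term in \eqref{keyeq} is $O(HX^{1/3}T^{4c})$, and $X^{1/3}\le T^{1/2}X^{\e/2}$. For small $c$ we obtain
\[
 \Delta(f)-\cS(f)\ll HT^\kappa X^{\e}=X^{\kappa+\e}H^{1-\kappa}.
\]
This is $\cD(\kappa)$, and Theorem \ref{thm3}(i) is proved. \qed

\section{The secondary term. Proofs of Theorems \ref{thm2} and \ref{thm3}(ii)}

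Let $\frac32<\lambda<2$ and $W,\omega_0\in C_c^\infty(0,\infty)$. We study the weights
\[
 \Psi(x,t)=W(x/T^\lambda)\,\omega_0(t/T),\qquad\Psi^*(x,t)=t_1^{-\Sigma}\Psi(t_1^3/x,t),
\]
with $T_0=T$. Their lengths are $O(T^\lambda)$ and $O(T^{3-\lambda})$. Let $\Phi,\Phi^*$ be the attached test functions, and put $\sigma_0=1-\Theta/2\in[\frac12,\frac34]$.

The functional equation identifies the errors in the two corresponding mean values. Their secondary terms have different sizes, and the divisor sums must account for the difference.

\begin{lem}\label{lemrefl}
For shifts of size $O(1/\log T)$,
\[
 [Q_2,\Psi]=\Delta(\Phi)-\Delta^*(\Phi^*)+O\big(T^{\lambda/3+O(c)}+T^{1-(\lambda-1)\sigma_0+O(c)}\big).
\]
\end{lem}

\begin{proof}
The function $\tilde\Psi$ is entire in $w$, and $\widetilde{\Psi^*}(w,t)=t_1^{3w-\Sigma}\tilde\Psi(-w,t)$. In $[R,\Psi]$, move the line to $\Re w=-c$, replace $w$ by $-w$, and apply Lemma \ref{lemFE}. This gives $[R,\Psi]=[R^*,\Psi^*]+O(T^{1/2+O(c)})$.

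Both $\Phi^\sharp$ and $(\Phi^*)^\sharp$ are $O(T(1+T|u|)^{-2})$. So we may apply \eqref{weighteq} to each side with $\Lambda=1$. We have $\cS(\Phi)=[Q_2,\Psi]+O(1)$. Finally, \eqref{Sbd} with $\sigma=\sigma_0-c$ gives $\cS^*(\Phi^*)\ll T^{(3-\lambda)\sigma+1-2\sigma+c}$.
\end{proof}

\begin{lem}\label{lemomega}
Fix $\lambda$ and $\sigma\in(\frac12,1)$. Suppose that $[Q_2,\Psi]\ll_{W,\omega_0}T^{1-(2-\lambda)\sigma}$ for all $W$ and $\omega_0$.
\begin{itemize}
\item[(i)] If this holds uniformly for shifts of modulus at most $1/\log T$, then $\sigma\le\sigma_0$.
\item[(ii)] If this holds for zero shifts, then $\sigma\le\frac34$.
\end{itemize}
\end{lem}

\begin{proof}
Put $Y=T^{2-\lambda}$ and $\mu=\lambda/(2-\lambda)$. In the $(i,j)$ term of $[Q_2,\Psi]$, integrate over $t$ and substitute $v=w+\gamma_{ij}/(2-\lambda)$. Then $z=2w+\gamma_{ij}=2v-\mu\gamma_{ij}$. For small shifts we get
\begin{equation}\label{Kdef}
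 [Q_2,\Psi]=\frac T{2\pi i}\int_{(1/4)}K(v)Y^{-v}dv,\qquad
 K(v)=\sum_{i,j}\tilde W(w)(2\pi)^z\tilde\omega_0(1-z)Z_{ij}(w).
\end{equation}
The function $K$ does not depend on $T$. By symmetry it has no poles along $a_k=a_l$ or $b_k=b_l$.

Let $K_{\mathbf n}(v)$ be its Taylor coefficients with respect to the shifts at the origin. By Lemma \ref{lem2swap} they are meromorphic for $\frac18\le\Re v<1$, with poles only at the points $1-\rho/2$, where $\zeta(\rho)=0$. They decay rapidly in the strip $\frac18\le\Re v\le\frac14$. So the inverse Mellin transform of $K_{\mathbf n}$ is $O(Y^{-1/8})$ as $Y\to0$. In case (i), Cauchy's inequality shows that it is $O(Y^{-\sigma}(\log Y)^{|\mathbf n|})$ as $Y\to\infty$. Therefore every $K_{\mathbf n}$ is holomorphic for $\frac18<\Re v<\sigma$. In case (ii) the same is true of $K_{\mathbf 0}$.

(i) Suppose that $\sigma>\sigma_0$. Choose a zero $\rho$ such that $v_0=1-\rho/2$ has real part less than $\sigma$. Choose $W,\omega_0$ with $\tilde W(v_0)\tilde\omega_0(1-2v_0)\ne0$, and let $\Gamma$ be a small circle about $v_0$.

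For $k\ge0$, the integral $\oint_\Gamma K(v)v^k\,dv$ is holomorphic in the shifts on a small polydisc that does not depend on $k$. All its Taylor coefficients vanish, so it vanishes identically. Consequently $K$ has no pole inside $\Gamma$ for any shifts in that polydisc.

On the other hand, the only possible pole of the $(i,j)$ term inside $\Gamma$ is at $v_0+\mu\gamma_{ij}/2$. For generic shifts these nine points are distinct. At the point with $i=j=1$ we have $2-z=\rho$ and $w=v_0-\gamma_{11}/2$, and this value of $w$ does not involve $a_1$ or $b_1$. We claim that every factor of \eqref{Z11} other than $1/\zeta(2-z)$ is nonzero there for generic shifts.

The factors $\zeta(1-w-a_k-b_l)$ have nonconstant arguments, and the remaining zeta factors do not vanish for small shifts. No $\Pi_p$ vanishes identically, since it is entire in the shifts and tends to $1-p^{-\rho}\ne0$ as $a_1,b_1\to+\infty$. By uniform convergence, the factors of $\mathcal B$ with $p$ large have no zeros on the polydisc. This proves the claim. So $K$ has a pole inside $\Gamma$ for generic shifts, which is a contradiction.

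(ii) Take the first zero $\rho=\frac12+i\,14.13\ldots$, which is simple, and choose $v_0,W,\omega_0$ as before. Since $\Re v_0=\frac34$, it suffices to show that $K_{\mathbf 0}$ has a pole at $v_0$. By \eqref{Z11}, near $v_0$ we have
\[
 K(v)=\sum_{i,j}\frac{N_{ij}}{D_{ij}\,(2(v-v_0)-\mu\gamma_{ij})},\qquad D_{ij}=\prod_{k\ne i}(a_i-a_k)\prod_{l\ne j}(b_j-b_l),
\]
where the $N_{ij}$ are holomorphic in $v$ and the shifts. At $v=v_0$ and zero shifts they have a common value $N_0$. It is nonzero, because $\mathcal B(v_0)$, $\zeta(2-\rho/2)$ and $\zeta(\rho/2)$ are nonzero.

Multiply a fixed generic set of shifts by $s$, and expand in powers of $s$. The constant term is $K_{\mathbf 0}(v)$. As $D_{ij}$ is homogeneous of degree $4$, the coefficient of $(v-v_0)^{-5}$ in $K_{\mathbf 0}$ is
\[
 2^{-5}\mu^4N_0\sum_{i,j}\frac{(\Sigma-a_i-b_j)^4}{D_{ij}}=6\cdot2^{-5}\mu^4N_0\ne0 .
\]
Here the sum is the second divided difference of $(\Sigma-a-b)^4$ in each of $a$ and $b$, which is the coefficient of $a^2b^2$.
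\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $\AD^\flat(\vartheta,C)$ holds for $d_3$ with $\vartheta<\frac12$. We may assume that $\vartheta\ge\frac25$ and $C\ge0$. For $\lambda<2$ and small $\nu$, Lemma \ref{lempoint} applies to $\Psi$ and $\Psi^*$ with $\|h\|_1\ll1$. It gives $\Delta(\Phi),\Delta^*(\Phi^*)\ll T^{2\vartheta}$. The error term in Lemma \ref{lemrefl} is $O(T^{3/4+O(c)})$. Hence $[Q_2,\Psi]\ll T^{2\vartheta}$ for zero shifts. When $\lambda$ is close enough to $2$, this contradicts Lemma \ref{lemomega}(ii) with $\sigma=\frac9{10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
For $f(m,n)=F(\frac nX,\frac{m-n}H)$, the bound \eqref{Sbd} with $\sigma=\sigma_0-c$ gives
\begin{equation}\label{Ssize}
 \cS(f)\ll X^{\Theta/2+2c}H^{2-\Theta}=X^{2c}\,H\Big(\frac XH\Big)^{\frac12+\frac\Theta4}\Big(\frac{H^3}X\Big)^{\frac12-\frac\Theta4}.
\end{equation}
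So if $\Theta\le4\kappa-2$, then $\cD_0(\kappa)$ and $\cD(\kappa)$ are equivalent, as we see by taking $c$ and $\eta$ small. In view of part (i), it remains to show that $\cD_0(\kappa)$ implies $\Theta\le4\kappa-2$.

Suppose that $\cD_0(\kappa)$ holds and $\Theta>4\kappa-2$. Choose $\e>0$ with $\kappa+\e<\frac12+\frac\Theta4=1-\sigma_0/2$. Take $\lambda$ and $\nu$ from Lemma \ref{lemavg}, with $A=1$. That lemma gives $\Delta(\Phi),\Delta^*(\Phi^*)\ll T^{\kappa+\e}$. Since $\lambda>\frac32$ and $\frac12\le\sigma_0\le\frac34$, each of the three numbers
\[
 \kappa+\e,\qquad\lambda/3,\qquad1-(\lambda-1)\sigma_0
\]
is less than $1-(2-\lambda)\sigma_0$. For small $c$, Lemma \ref{lemrefl} therefore gives $[Q_2,\Psi]\ll T^{1-(2-\lambda)\sigma}$ for some $\sigma>\sigma_0$ that does not depend on $W$ or $\omega_0$. This contradicts Lemma \ref{lemomega}(i).
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem1swap} and \ref{lem2swap}}\label{app}

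\begin{proof}[Proof of Lemma \ref{lem1swap}]
We may take $i=j=1$. From $c_q(r)=\sum_{d\mid(q,r)}d\,\mu(q/d)$, where $\mu$ is the M\"obius function, we get
\[
 \sum_{r\ge1}c_q(r)r^{-z}=\zeta(z)q^{1-z}\prod_{p\mid q}(1-p^{z-1}).
\]
So the first identity holds with $\mathcal C_{11}=\prod_pC_p$, where
\[
 C_p=1+(1-p^{z-1})\sum_{n\ge1}G_1(p^n)G_1'(p^n)p^{-n(1+w)} .
\]
By \eqref{Gdef} we have $|G_1(p^n)|\le(2n+1)p^{nc/25}$. Thus $C_p=1+O(p^{-1-c/2})$ for $c\le\Re w\le3$. Clearly $C_p=1$ when $z=1$.

For the swapped triples, the variables in \eqref{Zprod} are
\[
 \alpha_1=p^{-\frac{1-w}2+b_1},\quad\beta_1=p^{-\frac{1-w}2+a_1},\quad
 \alpha_k=p^{-\frac{1+w}2-a_k},\quad\beta_k=p^{-\frac{1+w}2-b_k}\quad(k=2,3).
\]
Note that $\alpha_1\beta_1=p^{z-1}$. Put $\mathsf a(x)=(1-\alpha_2x)^{-1}(1-\alpha_3x)^{-1}$, and define $\mathsf b(x)$ likewise from $\beta_2,\beta_3$. By \eqref{Gdef},
\[
 \mathsf g(x):=\sum_{n\ge0}G_1(p^n)p^{-n(1+w)/2}x^n=(1-\beta_1\alpha_2\alpha_3x)\,\mathsf a(x).
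\]
Clearing denominators shows that
\[
 \frac{\mathsf a(x)}{\mathsf a(\beta_1)(1-\beta_1/x)}=\mathsf g(x)+\frac{\beta_1/x}{1-\beta_1/x}.
\]
If $\mathsf h$ is the corresponding series for $G_1'$, then by symmetry
\[
 \frac{\mathsf b(1/x)}{\mathsf b(\alpha_1)(1-\alpha_1x)}=\mathsf h(1/x)+\frac{\alpha_1x}{1-\alpha_1x}.
\]
Multiply these two identities and take constant terms on $|x|=1$. The cross terms have no constant term, so
\[
 \frac{\sum_nh_n(\alpha)h_n(\beta)}{\mathsf a(\beta_1)\mathsf b(\alpha_1)}
 =\sum_{n\ge0}\frac{G_1(p^n)G_1'(p^n)}{p^{n(1+w)}}+\frac{\alpha_1\beta_1}{1-\alpha_1\beta_1}=\frac{C_p}{1-\alpha_1\beta_1}.
\]
By \eqref{Pi}, this says that $\Pi(\alpha,\beta)=C_p\prod_{k,l\ge2}(1-\alpha_k\beta_l)$. The last product cancels the four zeta factors with $k,l\ge2$ in \eqref{Zprod}. The other five have product $\xi_1\xi_1'\zeta(1-z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2swap}]
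Formula \eqref{Z11} is \eqref{Zprod} with $\Pi_p=\Pi(\alpha,\beta)$, where now
\[
 \alpha_1=p^{-\frac{1+w}2-a_1},\quad\beta_1=p^{-\frac{1+w}2-b_1},\quad
 \alpha_k=p^{-\frac{1-w}2+b_k},\quad\beta_k=p^{-\frac{1-w}2+a_k}\quad(k=2,3).
\]
When $\alpha_1=\beta_1=0$, the polynomial \eqref{Pi} reduces to $1-\alpha_2\alpha_3\beta_2\beta_3=1-p^{z-2}$. This gives the limit as $a_1,b_1\to+\infty$.

Every other monomial of $\Pi$ has degree at least $4$ and contains $\alpha_1$ or $\beta_1$. For $c\le\Re w\le1-c$ its modulus is therefore at most $p^{-2+\Re w+4c/25}\le p^{-1-c/2}$. Since $|p^{z-2}|\le2^{-c}$ in this strip, $\mathcal B$ converges absolutely and uniformly.

For zero shifts we have $\alpha=\beta$, $\alpha_1\alpha_2=1/p$ and $\alpha_2^2=\alpha_3^2=p^{w-1}$. Substitution in \eqref{Pi} gives
\[
 \Pi_p=(1-p^{w-1})\Big(1-\frac1p\Big)^2\bigg(1+\frac2p-\frac1{p^2}+\Big(1-\frac2p-\frac1{p^2}\Big)p^{w-1}\bigg).
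\]
This is nonzero for $\Re w<1$, because $1+2/p-1/p^2>|1-2/p-1/p^2|$.
\end{proof}

\end{document}
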